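\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\k}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\title{Convex sets and vanishing of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Denham, Suciu and Yuzvinsky
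that a local system on a hyperplane arrangement complement has cohomology
in one degree only, provided it is maximal Cohen--Macaulay on the tori
indexed by nested sets. The main step cuts vertices off a convex polytope,
one at a time, and applies the Mayer--Vietoris sequence. The proof uses no
wonderful compactification, spectral sequence, sheaf theory or duality theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\A$ be a central, essential arrangement of hyperplanes in $\C^n$, and
let $U\subset\PP^{n-1}$ be its projective complement. Many local systems
$A$ on $U$ satisfy
\begin{equation}\label{eq:vanish}
H^p(U,A)=0\quad\text{for all $p\ne n-1$.}
\end{equation}
Examples include nonresonant local systems of finite rank
\cite{Ko86,ESV92,STV95} and the group ring of $\pi_1(U)$ \cite{DJLO11}.
Denham, Suciu and Yuzvinsky found one hypothesis that accounts for both.
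Each nested set $S$ of flats determines a torus of dimension $\abs S$ in $U$.
Their theorem \cite[Theorem~5.6]{DSY16} says that \eqref{eq:vanish} holds
whenever $A$ is maximal Cohen--Macaulay over the group algebras of these tori.
If the modules of coinvariants are also free, then $H^{n-1}(U,A)$ is free.

We reprove this result as Theorem~\ref{thm:main}, for any building set, over
any principal ideal domain, and with no finiteness assumption on $A$.

\subsection{Convex sets and the Mayer--Vietoris sequence}
Up to homotopy, the part of the complement that lies near a convex set is
unchanged when the set grows without meeting a new flat. A generic affine
chart of $U$ may therefore be replaced by a neighborhood of a polytope, namely
the convex hull of the vertices of the arrangement in that chart.

Fix a hyperplane $H\in\A$. Since the chart is generic, every flat of
positive dimension in it has a vertex on $H$. We cut off the vertices outside
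$H$ one by one. Each cut exposes a face that meets all the positive-dimensional
flats through the deleted vertex, and this face is a smaller instance of the
same problem. So is the polytope that remains in $H$ at the end. The
Mayer--Vietoris sequence thus turns local vanishing into vanishing on the
chart, and a Gysin sequence passes from the chart to $U$.

Finally, each local complement is homotopic to a product of circles and
projective complements of lower dimension. An induction on dimension then
reduces local vanishing to the hypothesis on tori.

\subsection{Earlier work}
The proof in \cite{DSY16} embeds $U$ in a wonderful compactification
\cite{DP95} and identifies the boundary strata as Stein manifolds. It bounds
their compactly supported cohomology by Verdier duality, and assembles the
bounds in the spectral sequence of a combinatorial cover. One can substitute
the Leray spectral sequence of the embedding for the last ingredient, but the
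others are then still needed. The extension to hypersurface arrangements in
\cite{DS18} uses the linear theorem as its local input. Liu, Maxim and Wang
\cite{LMW21} treat group ring coefficients by means of perverse sheaves.

Our argument uses two standard exact sequences in singular cohomology. For the
degrees $p>n-1$, where the hypothesis on $A$ plays no role, we quote the usual
bound on the homotopy dimension of $U$, as do the authors of \cite{DSY16}.

The closest precedent is the work of Davis, Januszkiewicz, Leary and Okun
\cite{DJLO11}, which builds on \cite{DJL07}. The use of convex sets and the
induction through local complements are theirs. They combine a spectral
sequence with Folkman's theorem, and so need the coefficients along each flat
to be untwisted, a point repaired in \cite{Da15}. That question does not arise
here. Our truncation argument is a polyhedral form of the induction on complex
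links in stratified Morse theory \cite{GM88}, and its recursion is that of
Weisner's formula for the M\"obius function \cite{We35}. The removal of a
generic hyperplane, followed by a Gysin sequence, also appears in \cite{LMW22}.

\subsection{Elliptic arrangements}
The linear theorem has an elliptic consequence, \cite[Theorem~6.3]{DSY16},
which we deduce in Section~\ref{sect:elliptic} for completeness. That deduction
is the usual sheaf-theoretic one, and nothing before it depends on it.

\section{Convex sets and local systems}

\subsection{Flats and complements}
Let $\A$ be a central, essential arrangement in $V=\C^n$, with $n\ge1$.
Its \emph{flats} are the intersections of hyperplanes of $\A$, including $V$
and $0$; we compare them by inclusion. Write $M=M(\A)\subset V$ and
$U=U(\A)\subset\PP(V)$ for the complements. A linear form defining one of the
hyperplanes splits the Hopf map $M\to U$, so that $M\cong\C^*\times U$.

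For a flat $X$, let $r(X)$ be its codimension, and let $\A_X$ be the essential
arrangement in $V/X$ formed by the hyperplanes containing $X$. For $x\in V$,
let $X_x$ be the smallest flat containing $x$, and put $r(x)=r(X_x)$. An open
ball $B$ centered at $x$ is \emph{small} if every hyperplane of $\A$ that meets
$B$ contains $x$. Then every flat meeting $B$ contains $X_x$, and projection
gives a homotopy equivalence
\begin{equation}\label{eq:local}
B\cap M\simeq M(\A_{X_x}).
\end{equation}

\begin{lemma}\label{lem:convex}
If two convex open sets $O\subseteq O'$ meet the same flats, then the inclusion
$O\cap M\to O'\cap M$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
For each flat $X$ meeting $O'$, choose a point $a_X\in X\cap O$. The open sets
$O'\setminus\bigcup_{H\not\supseteq X}H$ cover $O'$. Take a smooth partition of
unity $\{\psi_X\}$ subordinate to this cover, and put $a(z)=\sum_X\psi_X(z)a_X$.
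If $z\in H$ then $a(z)\in H$, so the vector field $a(z)-z$ is tangent to each
$H\in\A$. Its trajectories satisfy
\[
z(t)=e^{-t}z(0)+\int_0^te^{s-t}a(z(s))\,ds\ \in\ e^{-t}z(0)+(1-e^{-t})Q,
\]
where $Q=\conv\{a_X\}$ is a compact subset of $O$. Hence the flow exists for all
$t\ge0$, preserves $O\cap M$ and $O'\cap M$, and carries each compact subset of
$O'$ into $O$. The inclusion is therefore a weak homotopy equivalence of
manifolds, and so a homotopy equivalence.
\end{proof}

\subsection{Cohomology near a convex set}\label{subsec:h}
Let $\k$ be a principal ideal domain. For the sake of a later induction, we carry
along an auxiliary manifold $Y$; the case of interest is a point. Let $A$ be a
local system of $\k$-modules on $Y\times U$, and denote its pullbacks by $A$ as
well. For convex sets $O$ and $K$ in $V$, open and compact respectively, put
\[
h^*(O)=H^*(Y\times(O\cap M),A),\qquad
h^*(K)=\varinjlim_{\epsilon\to0}h^*(K_\epsilon),
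\]
where $K_\epsilon$ is the open $\epsilon$-neighborhood of $K$. We write $h^*(x)$
for $h^*(\{x\})$. These groups have two basic properties.

\begin{enumerate}
\item[(A)] Let $K\subseteq K'$ be convex sets that meet the same flats, with $K$
compact and $K'$ compact or open. Then $h^*(K')\cong h^*(K)$.
\item[(B)] If $K=K_1\cup K_2$, all three being compact and convex, there is a long
exact sequence
\[
\cdots\to h^{p-1}(K_1\cap K_2)\to h^p(K)\to h^p(K_1)\oplus h^p(K_2)\to\cdots.
\]
\end{enumerate}

Property (A) follows from Lemma~\ref{lem:convex}, since $K_\epsilon$ meets the
same flats as $K$ when $\epsilon$ is small. Property (B) is a direct limit of
Mayer--Vietoris sequences, since the sets $(K_1)_\epsilon\cap(K_2)_\epsilon$ are
cofinal among the neighborhoods of $K_1\cap K_2$. To apply (A) to subsets of a
flat $X$, it is enough to test the flats contained in $X$.

\subsection{Connectivity}
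We prove vanishing and freeness together. Fix a class $\mathcal C$, which is
either the class of all $\k$-modules or that of the free ones.

\begin{definition}
A graded module $N^*$ is \emph{$d$-connective} if $N^p=0$ for $p<d$ and
$N^d\in\mathcal C$.
\end{definition}

\begin{lemma}\label{lem:les}
Let $\cdots\to N_2^{p-1}\to N_1^p\to N^p\to N_2^p\to\cdots$ be exact. If $N_1^*$
and $N_2^*$ are $d$-connective, then so is $N^*$.
\end{lemma}

\begin{proof}
Clearly $N^p=0$ for $p<d$. Since $N_2^{d-1}=0$, the module $N^d$ is an extension
of a submodule of $N_2^d$ by $N_1^d$. The class $\mathcal C$ is closed under
submodules and extensions, because $\k$ is a principal ideal domain.
\end{proof}

\section{From local to global vanishing}

Throughout this section, $c$ is an integer and we assume that
\begin{equation}\label{eq:hyp}
\text{$h^*(x)$ is $(c+r(x))$-connective for every $x\ne0$ in $V$.}
\end{equation}

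\subsection{Links of flats}
The following class of convex sets is the one that reproduces itself under
truncation.

\begin{definition}
Let $Z\subsetneq X$ be flats. A \emph{link of $Z$ in $X$} is a compact convex set
$K\subset X\setminus Z$ that meets every flat $L$ with $Z\subsetneq L\subseteq X$,
and lies in a small ball $B$ about a point $z$ with $X_z=Z$.
\end{definition}

\begin{proposition}\label{prop:link}
If $K$ is a link of $Z$ in $X$, then $h^*(K)$ is $(c+r(Z)-1)$-connective.
\end{proposition}

\begin{proof}
Put $d=c+r(Z)-1$. We use induction on $\dim X-\dim Z$. Call a flat $L$ an
\emph{atom} if $Z\subset L\subseteq X$ and $\dim L=\dim Z+1$. Every flat $L$ with
$Z\subsetneq L\subseteq X$ contains an atom, as one sees by intersecting it
repeatedly with hyperplanes of $\A$ that contain $Z$.

\emph{Step 1: replacing $K$ by a polytope.}
Since $K$ is compact, convex and disjoint from $Z$, there is a complex linear form
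$\ell$ that vanishes on $Z$ and has $\re\ell>0$ on $K$. Each atom meets $K$, so
$\ell$ is nonzero on it. For $\delta>0$, each atom therefore meets the affine space
\[
F=\{x\in z+Z^\perp:\ell(x)=\delta\}
\]
in exactly one point. Let $P$ be the set of these points, with $\delta$ so small
that $P\subset B$. The sets $K$, $\conv P$ and $\conv(K\cup P)$ all lie in
$B\cap X$, miss $Z$, and meet every atom. Thus they meet the same flats, and
$h^*(K)\cong h^*(\conv P)$ by (A).

Each $v\in P$ has $r(v)=r(Z)-1$, so $h^*(v)$ is $d$-connective by \eqref{eq:hyp}.
This finishes the proof when $X$ is an atom, for then $P$ is a single point.

\emph{Step 2: cutting off vertices.}
Suppose $\dim X\ge\dim Z+2$, and choose $H\in\A$ containing $Z$ but not $X$. Then
\begin{equation}\label{eq:star}
\text{each flat $L$ with $Z\subset L\subseteq X$ and $\dim L\ge\dim Z+2$
meets $P\cap H$,}
\end{equation}
because the flat $L\cap H$ strictly contains $Z$, and so contains an atom.

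We show that $h^*(Q)$ is $d$-connective for every polytope $Q$ with
$P\cap H\subseteq Q\subseteq\conv P$, by a second induction on $\abs{Q\cap P}$.
Any flat in $X$ that meets $Q$ also meets $Q\cap P$. For an atom this holds because
$Q\subset F$, and for a larger flat it follows from \eqref{eq:star}. By (A), we may
thus assume that $Q=\conv(Q\cap P)$.

If $Q\subset H$, then $Q$ is a link of $Z$ in $X\cap H$, and the first induction
applies. Otherwise $Q$ has a vertex $v\in P\setminus H$. Choose a real affine
function $g$ with $g(v)=0$ and $g>0$ on $Q\setminus\{v\}$, and put
\[
Q_1=Q\cap\{g\le\eta\},\qquad Q_2=Q\cap\{g\ge\eta\},\qquad \Lambda=Q_1\cap Q_2,
\]
where $\eta>0$ is so small that $Q_1$ lies in a small ball about $v$. In particular,
$Q_1$ misses $H$. We examine the three pieces.
\begin{itemize}
\item By (A), $h^*(Q_1)\cong h^*(v)$, which is $d$-connective.
\item The polytope $Q_2$ contains $P\cap H$ but not $v$. By the second induction,
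$h^*(Q_2)$ is $d$-connective.
\item The face $\Lambda$ is a link of the atom $X_v$ in $X$. Indeed, it misses $X_v$,
because $X_v\cap F=\{v\}$. A flat $L$ with $X_v\subsetneq L\subseteq X$ contains $v$
and, by \eqref{eq:star}, a point of $P\cap H$; the segment joining these two points
crosses $\Lambda$. By the first induction, $h^*(\Lambda)$ is $(d-1)$-connective.
\end{itemize}
Property (B) and Lemma~\ref{lem:les} now show that $h^*(Q)$ is $d$-connective.
\end{proof}

\begin{example}
Let $\A$ consist of $m$ lines in $\C^2$, and take $Z=0$, $X=V$ and $Y$ a point.
Then $P$ consists of $m$ points in $F\cong\C$. We make $m-1$ cuts, and each face
$\Lambda$ lies in $M$. So $H^1(\C\setminus P,A)$ is built by extensions from $m-1$
copies of the stalk of $A$, together with the first cohomology groups of $m$
punctured disks, provided the latter have no $H^0$.
\end{example}

\subsection{The projective complement}
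A generic affine chart of $U$ has the cohomology of a link of the origin, and its
complement in $U$ can be handled by induction.

\begin{theorem}\label{thm:global}
Under hypothesis \eqref{eq:hyp}, $H^*(Y\times U,A)$ is $(c+n-1)$-connective.
\end{theorem}

\begin{proof}
If $n=1$, then $U$ is a point, and the claim is \eqref{eq:hyp}. Let $n>1$. Choose a
linear form $\ell$ that is nonzero on each one-dimensional flat, and put
$W=\ker\ell$ and $U'=U\cap\PP(W)$.

Take the point with $\ell=1$ on each one-dimensional flat. The convex hull of these
points is a link of $0$ in $V$, and it meets the same flats as the half-space
$O=\{\re\ell>0\}$. Moreover, $O\cap M$ is the product of $U\setminus U'$ with a
half-plane. By (A) and Proposition~\ref{prop:link},
$H^*(Y\times(U\setminus U'),A)$ is $(c+n-1)$-connective.

The space $U'$ is the projective complement of the essential arrangement induced on
$W$. If $0\ne x\in W$, then $X_x$ contains a one-dimensional flat $L$, and
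$V=W\oplus L$. Near $x$, the arrangement $\A$ is thus the product of the induced
arrangement with $L$, so $h^*(x)$ and $r(x)$ are the same for both. By induction,
$H^*(Y\times U',A)$ is $(c+n-2)$-connective.

Since $U'$ is a closed complex hypersurface in $U$, there is a Gysin sequence
\[
\cdots\to H^{p-2}(Y\times U',A)\to H^p(Y\times U,A)\to
H^p(Y\times(U\setminus U'),A)\to\cdots.
\]
Lemma~\ref{lem:les} completes the proof.
\end{proof}

\section{Vanishing of cohomology}

\subsection{Nested sets and their tori}
We recall the terms that appear in the statement of the main theorem; see
\cite{DP95,FK04}. Let $\G$ be a set of proper flats with $0\in\G$. The
\emph{factors} of a flat $X$ are the minimal members $X_1,\dots,X_k$ of $\G$ that
contain $X$; for $X=V$ there are none. One calls $\G$ a \emph{building set} if the
map $V/X\to\prod_iV/X_i$ is an isomorphism for every flat $X$. In that case
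$\A\subseteq\G$, and each member of $\G$ containing $X$ contains exactly one factor.
Fix a splitting of the Hopf map of $\A_Z$ for each $Z\in\G$. Then
\begin{equation}\label{eq:product}
M(\A_X)=\prod_{i=1}^kM(\A_{X_i})\cong\prod_{i=1}^k(\C^*\times U_i),
\qquad U_i=U(\A_{X_i}).
\end{equation}
The members of $\G$ containing $X_i$ form a building set $\G_i$ for $\A_{X_i}$.

A subset of $\G\setminus\{0\}$ is \emph{nested} if no intersection of two or more of
its pairwise incomparable members belongs to $\G$. Let $\N(\G)$ be the collection of
nested sets, including the empty one. If $X\ne0$ and $S_i\in\N(\G_i)$ for each $i$,
then
\begin{equation}\label{eq:nested}
S=\bigsqcup_{i=1}^k\big(\{X_i\}\sqcup S_i\big)
\end{equation}
is nested. Indeed, an intersection that draws on two different blocks contains $X$
but none of its factors, so it is not in $\G$. Conversely, the minimal members of a
nested set are the factors of their intersection \cite[Proposition~2.8]{FK04}. Hence
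every nested set has the form \eqref{eq:nested}, with $X=\bigcap S$.

We define a map from the torus $T_S=(S^1)^{\abs S}$ to $U$ by recursion on $n$. For
$S$ as in \eqref{eq:nested}, choose a small ball $B$ about a point $x$ with $X_x=X$,
and use \eqref{eq:local} and \eqref{eq:product} to form the composite
\begin{equation}\label{eq:torus}
T_S=\prod_{i=1}^k(S^1\times T_{S_i})\longrightarrow
\prod_{i=1}^k(\C^*\times U_i)\simeq B\cap M\longrightarrow U.
\end{equation}
In particular, $T_\emptyset$ is a point. The possible points $x$ form a connected set,
so the homotopy class of \eqref{eq:torus} does not depend on $x$. Let
$C_S\le\pi_1(U)$ be the image of $\pi_1(T_S)$, a subgroup defined up to conjugacy. It
is generated by loops $\gamma_Z$, for $Z\in S$, coming from the Hopf fibers of the
local complements $M(\A_Z)$, and it does not depend on the splittings.

The group $\pi_1(B\cap M)$ injects into $\pi_1(M)$, by \eqref{eq:local}. Since $B$
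misses some hyperplane, the image contains no nontrivial power of the Hopf loop of
$M$. So $\pi_1(B\cap M)$ injects into $\pi_1(U)$, and by induction
$C_S\cong\pi_1(T_S)\cong\Z^{\abs S}$.

\begin{remark}
These are the groups of \cite[\S4.4]{DSY16}, which are also described there, and in
\cite[\S2.3]{DS18}, as the local fundamental groups along the strata $D_S$ of the
wonderful model $Y_\G$. We check this only in order to match the definitions. The model
is the closure of $U$ in $\prod_{Z\in\G}\PP(V/Z)$. Near $[x]\in\PP(V)$, the coordinates
with $Z\not\supseteq X$ are regular functions on $\PP(V)$, and the others split
according to the factor that $Z$ contains. Over a neighborhood of $[x]$, the model is
therefore an open subset of the product of a ball with the tautological line bundles
over the models $Y_{\G_i}$. The divisors $D_{X_i}$ are the zero sections, and the other
divisors are pulled back from the $Y_{\G_i}$. The local fundamental groups thus obey the
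recursion \eqref{eq:torus}.
\end{remark}

\subsection{Local systems on tori}
Let $R=\k[\Z^s]$, with augmentation ideal $I$, and let $A$ be any $R$-module. A sequence
$g_1,\dots,g_t$ is \emph{regular} for $A$ if each $g_i$ acts injectively on
$A/(g_1,\dots,g_{i-1})A$; these quotients are allowed to vanish. Following
\cite[Definition~5.4]{DSY16}, we say that $A$ is \emph{maximal Cohen--Macaulay} (MCM) if
$I$ contains a regular sequence of length $s$. The next lemma is standard.

\begin{lemma}\label{lem:torus}
If $I$ contains a regular sequence of length $t$ for $A$, then $H^p((S^1)^s,A)=0$ for
$p<t$. In any case, $H^s((S^1)^s,A)\cong A/IA$.
\end{lemma}

\begin{proof}
The groups in question are $\Ext^p_R(\k,A)$, and $g_1$ annihilates them. Hence the
connecting map $\Ext^{p-1}_R(\k,A/g_1A)\to\Ext^p_R(\k,A)$ is onto, and the first claim
follows by induction on $t$. The second is read off from the Koszul resolution of $\k$.
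\end{proof}

\subsection{Cohomology with twisted coefficients}
The auxiliary factor $Y$ now allows us to treat the factors of \eqref{eq:product} one at
a time.

\begin{theorem}\label{thm:param}
Let $Y$ be a manifold, $A$ a local system on $Y\times U$, and $c\in\Z$. Suppose that
$H^*(Y\times T_S,A)$ is $(c+\abs S)$-connective for every $S\in\N(\G)$. Then
$H^*(Y\times U,A)$ is $(c+n-1)$-connective.
\end{theorem}

\begin{proof}
We use induction on $n$. By Theorem~\ref{thm:global}, it suffices to verify
\eqref{eq:hyp}. Let $x\ne0$, and let $X_1,\dots,X_k$ be the factors of $X_x$. Their
codimensions $n_i$ add up to $r(x)<n$. Put $Y'=Y\times(S^1)^k$. By \eqref{eq:local} and
\eqref{eq:product},
\[
h^*(x)\cong H^*(Y'\times U_1\times\cdots\times U_k,A).
\]
We claim that, for $0\le j\le k$ and all choices of $S_i\in\N(\G_i)$ with $i>j$,
\[
H^*(Y'\times U_1\times\cdots\times U_j\times T_{S_{j+1}}\times\cdots\times T_{S_k},A)
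\]
is $d_j$-connective, where $d_j=c+k+\sum_{i\le j}(n_i-1)+\sum_{i>j}\abs{S_i}$.

For $j=0$, this is the hypothesis for the nested set \eqref{eq:nested}. To pass from
$j-1$ to $j$, apply the theorem to $\A_{X_j}$, taking the product of all the other factors
as the auxiliary manifold. Since $d_k=c+r(x)$, the case $j=k$ is \eqref{eq:hyp}.
\end{proof}

Write $R_S=\k[C_S]$, and let $I_S$ be its augmentation ideal. We arrive at the main result.

\begin{theorem}[{\cite[Theorem~5.6]{DSY16}}]\label{thm:main}
Let $U$ be the projective complement of a central, essential arrangement in $\C^n$, with
building set $\G$. Let $A$ be a local system on $U$ over a principal ideal domain $\k$,
which is MCM over $R_S$ for every $S\in\N(\G)$. Then $H^p(U,A)=0$ for $p\ne n-1$. If
every $A/I_SA$ is a free $\k$-module, then $H^{n-1}(U,A)$ is free as well.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the class of all modules for the first assertion, and that of the free
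modules for the second. By Lemma~\ref{lem:torus}, each $H^*(T_S,A)$ is $\abs S$-connective.
Theorem~\ref{thm:param}, with $Y$ a point and $c=0$, shows that $H^*(U,A)$ is
$(n-1)$-connective. Finally, $U$ is a smooth affine variety of dimension $n-1$, so it is
homotopy equivalent to a CW-complex of dimension at most $n-1$ \cite[Theorem~7.2]{Mi63}.
Hence $H^p(U,A)=0$ for $p>n-1$.
\end{proof}

\subsection{Weaker vanishing results}
Taking $c=-m$ in the same argument gives the depth estimate of
\cite[Proposition~5.9]{DSY16}.

\begin{corollary}
Let $m\ge0$. If each $I_S$ contains a regular sequence for $A$ of length at least
$\abs S-m$, then $H^p(U,A)=0$ for $p<n-1-m$.\qed
\end{corollary}

\section{Elliptic arrangements}\label{sect:elliptic}

Let $E$ be an elliptic curve, and let $f_1,\dots,f_m\colon E^n\to E$ be nonzero
homomorphisms whose common kernel is finite. In this section, $U$ denotes the complement in
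$E^n$ of the hypersurfaces $H_i=f_i^{-1}(\zeta_i)$, where $\zeta_i\in E$. For a small ball
$B_x$ about $x\in E^n$, the space $B_x\cap U$ is homotopy equivalent to the complement of a
central, essential arrangement, of rank $r(x)$, say. When $r(x)>0$, choose a building set
for it. Each nested set $S$ then gives a torus $S^1\times T_S\to B_x\cap U$, whose first
factor is the Hopf fiber.

\begin{theorem}[{\cite[Theorem~6.3]{DSY16}}]
If a local system $A$ on $U$ is MCM over the group algebras of all these tori, then
$H^p(U,A)=0$ for $p\ne n$. If every $H^*(B_x\cap U,A)$ is free over $\k$, then so is
$H^n(U,A)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:torus} and Theorem~\ref{thm:param}, with $Y=S^1$ and $c=1$, show that
$H^q(B_x\cap U,A)=0$ for $q<r(x)$. Choose $\mathcal C$ as in the proof of
Theorem~\ref{thm:main}, and let $j\colon U\to E^n$ be the inclusion. The stalk of
$\mathcal F=Rj_*A$ at $x$ is then $r(x)$-connective.

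Stratify $E^n$ by the sets $X^\circ=X\setminus\bigcup_{H_i\not\supseteq X}H_i$, where $X$
runs through the components of the intersections of the $H_i$, including $E^n$ itself. The
cohomology sheaves of $\mathcal F$ are locally constant on $X^\circ$, and $r(x)=n-\dim X$
there. The maps $f_i$ with $H_i\not\supseteq X$ make $X^\circ$ finite over a product of
punctured curves, so $X^\circ$ is smooth and affine. For a local system $\mathcal L$ on
$X^\circ$, Poincar\'e duality gives
$H^p_c(X^\circ,\mathcal L)\cong H_{2\dim X-p}(X^\circ,\mathcal L)$. This group vanishes for
$p<\dim X$, and embeds in a direct sum of stalks for $p=\dim X$. It follows that
$H^*_c(X^\circ,\mathcal F)$ is $n$-connective.

Adding the strata one at a time and applying Lemma~\ref{lem:les}, we find that
$H^*(E^n,\mathcal F)=H^*(U,A)$ is $n$-connective. Since $U$ is affine, it has no cohomology
above degree $n$.
\end{proof}

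\end{document}
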